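\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,array}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Tor}{{\operatorname{tors}}}
\newcommand{\is}{{\operatorname{is}}}
\newcommand{\e}{\epsilon}
\def\gen#1{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Intrinsic subgroups over quadratic and cubic fields]
{The intrinsic subgroup of an elliptic curve over a quadratic or cubic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamazaki, Yang, Yoo and Yu introduced the intrinsic subgroup of the torsion group of an elliptic curve, and classified the resulting pairs of groups over $\Q$. We give the complete classification over quadratic fields and over cubic fields. We also decide which pairs occur infinitely often, and find every curve realizing one of the others. When the degree is unrestricted, we show that every subgroup of every possible torsion group occurs.
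\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a field $k$. Yamazaki, Yang, Yoo and Yu \cite{YYYY} constructed a symmetric pairing
\[
\gen{\cdot,\cdot}:E(k)_\Tor\times E(k)_\Tor\to k^\times\otimes\Q/\Z
\]
and named its kernel the \emph{intrinsic subgroup} $E(k)_\Tor^\is$. We call the isomorphism class of the pair $(E(k)_\Tor,E(k)_\Tor^\is)$, a group together with a subgroup, the \emph{type} of $E/k$.

Their main theorem \cite[Theorem 1.1]{YYYY} refines Mazur's torsion theorem by listing the types over $\Q$. There the intrinsic subgroup is cyclic of order at most $5$, and every type occurs infinitely often. Greene \cite{Gr} extended their modular interpretation of the cyclic case to subfields of $\mathbb C$. To our knowledge, the types have not been classified over any number field other than $\Q$.

Our main result does this for all fields of degree two and three. It refines the torsion theorems of Kamienny and Kenku--Momose \cite{Kam,KM} and of Derickx, Etropolski, van Hoeij, Morrow and Zureick-Brown \cite{DEHMZ}. Put $C_n=\Z/n\Z$ and $\omega=e^{2\pi i/3}$. Let $E_{N,t}$ be the Tate normal form with a point of order $N$ given in \cite[Proposition 3.9]{YYYY}.

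\begin{theorem}\label{main}
Let $d\in\{2,3\}$. A pair $(A,B)$ is the type of an elliptic curve over some number field of degree $d$ if and only if it appears in the following table.
\[\extrarowheight2pt
\begin{array}{lll}\hline\hline
A& |B|\text{ for }d=2&|B|\text{ for }d=3\\ \hline
C_N\ (N\le6)&\text{any divisor of }N&\text{any divisor of }N\\
C_7&1,7^*&1,7\\
C_8&1,2,4&1,2,4\\
C_9&1,3&1,3\\
C_{10}&1,2,5^*&1,2,5\\
C_{12}&1,2&1,2,3\\
C_{14}&1&1,2\\
C_{11},C_{13},C_{15},C_{16},C_{18}&1&1\\
C_{20}&-&1\\
C_{21}&-&1^*\\
C_2\times C_2&1,2,4&1,2\\
C_2\times C_4&1,2,4&1,2,4\ \ (B\text{ cyclic})\\
C_2\times C_6&1,2,3&1,2,3\\
C_2\times C_8&1,2\ \ (B\subset4A)&1,2\ \ (B\subset4A)\\
C_2\times C_{10},\ C_2\times C_{12}&1&1\\
C_2\times C_{14}&-&1\\
C_3\times C_3&1,3^*&-\\
C_3\times C_6,\ C_4\times C_4&1&-\\ \hline\hline
\end{array}
\]
Each unstarred type occurs in degree $d$ for infinitely many $j$-invariants. Each starred type occurs for exactly one field and, up to isomorphism and Galois conjugation, exactly one curve:
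\[
\begin{array}{ll}
(C_7,C_7):\ E_{7,-\omega}\text{ over }\Q(\omega),&
(C_3\times C_3,C_3):\ y^2+y=x^3\text{ over }\Q(\omega),\\
(C_{10},C_5):\ E_{10,i}\text{ over }\Q(i),&
(C_{21},0):\ \textup{162b1}\text{ over }\Q(\zeta_9)^+.
\end{array}
\]
\end{theorem}

The last curve was found by Najman, and its uniqueness is part of \cite[Theorem A]{DEHMZ}. We do not obtain a classification in any fixed degree $d\ge4$. Without a bound on the degree there is no restriction at all, which answers a question of Greene \cite[\S5]{Gr}.

\begin{theorem}\label{all}
Let $A$ be a finite abelian group generated by two elements, and let $B$ be a subgroup. Then $(A,B)$ is the type of elliptic curves over number fields with infinitely many different $j$-invariants.
\end{theorem}

The proof of Theorem \ref{main} runs as follows. An intrinsic point forces an isogenous curve to acquire torsion over a cyclotomic extension (\S\ref{s:pair}). A few types are then excluded by the known torsion theorems in degrees four and six. For the rest we must find the quadratic and cubic points on modular curves of genus up to $50$ and on twists of such curves. The two fields with extra roots of unity are treated in \S\ref{s:cyc}, the covers of odd degree in \S\ref{s:odd}, and the twists in \S\S\ref{s:twist}--\ref{s:full}. These results are assembled in \S\ref{s:end}, where we also construct the infinite families. Theorem \ref{all} is proved in \S\ref{s:all}.

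\subsection*{Notation and convention}
We write $A=E(k)_\Tor$ and $B=E(k)^\is_\Tor$. Outside \S\ref{ss:tate} and \S\ref{s:all}, $k$ is a number field of degree $d\in\{2,3\}$, and $\Nm$ is its norm to $\Q$. If $A=C_2\times C_N$, then $Q,P$ are generators of orders $2,N$. A \emph{square} is a nonzero square. Closed points of curves are regarded as divisors. Mordell--Weil groups of explicit elliptic curves over $\Q$, all of conductor at most $192$, are taken from \cite{Cr}, whose labels we use.

\section{The pairing and isogenies}\label{s:pair}

\subsection{Descent}\label{ss:tate}
Let $k$ be finitely generated over $\Q$. For $P\in E(k)[M]$ and $Q\in A$, let $t_M(P,Q)\in k^\times/k^{\times M}$ be the Tate pairing. By definition $\gen{P,Q}=t_M(P,Q)\otimes\frac1M$, so
\begin{equation}\label{vanish}
\gen{P,Q}=0\iff t_M(P,Q)\in\mu(k)k^{\times M}.
\end{equation}
Up to inversion, $t_M(P,Q)$ is the Kummer class of the cocycle $\sigma\mapsto e_M(P,\sigma R-R)$, where $MR=Q$. If $P$ has order $M$ and $\phi:E\to E/\gen P$ is the quotient map, then $\hat\phi^{-1}(Q)$ is the torsor $s^M=t_M(P,Q)$; see \cite[X.1 and Exercise 10.1]{Si}. For any isogeny $\phi$, the projection formula \cite[Lemma 2.7]{YYYY} reads
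\begin{equation}\label{proj}
\gen{\phi P,P'}=\gen{P,\hat\phi P'}.
\end{equation}

\begin{lemma}\label{G}
Let $S\subset B$ be a subgroup of exponent $M$, let $\phi:E\to E/S$ be the quotient map, and put $G=\hat\phi^{-1}(A)$. All points of $G$ are rational over $k(\mu(k)^{1/M})$. If $A=C_n\times C_N$ and $S=C_m\times C_{m'}$ compatibly, then $G\cong C_{m'n}\times C_{mN}$.
\end{lemma}

\begin{proof}
Write $S=\bigoplus\gen{P_j}$ with $P_j$ of order $M_j$. The fibre of $\hat\phi$ over $Q\in A$ is the product of the torsors $s^{M_j}=t_{M_j}(P_j,Q)$, so \eqref{vanish} gives the first claim. If $A=L/T$ and $S=L_S/T$, where $T$ is the Tate module, then $G\cong L/|S|L_S$. This gives the second.
\end{proof}

\begin{corollary}\label{real}
If $k\subset\R$, then $B$ is cyclic.
\end{corollary}

\begin{proof}
Otherwise $B\supset E[2]$, and $G=[2]^{-1}A$ is rational over $k(i)$. Hence $G\cap E(\R)=A$. The finite group $A\cap E(\R)^0$ then contains both halves, in the circle $E(\R)^0$, of each of its elements. This is impossible.
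\end{proof}

\begin{lemma}\label{image}
If $|A|$ and $|\mu(k)|$ divide $n$, then the type of $E/k$ is determined by the Galois image in $\GL_2(\Z/n^2\Z)$.
\end{lemma}

\begin{proof}
We have $\gen{P,Q}=0$ if and only if the cocycle $e_n(P,\sigma R-R)$ equals $\sigma\zeta/\zeta$ for a root of unity $\zeta$. Such a $\zeta$ satisfies $\zeta^n\in\mu(k)$, so it lies in $\mu_{n^2}$.
\end{proof}

\subsection{The curves $X(M,N)$}
For $M\mid N$, we say that $E/k$ satisfies $[N,M]$ if it has a rational point $P$ of order $N$ with $\gen{P,(N/M)P}=0$. We say that $[N,M]$ \emph{fails} if no curve over $k$ satisfies it.

Let $X(M,N)\to X_1(N)$ be the cover $s^M=t_N(P,P)^{-1}$. By \S\ref{ss:tate}, it classifies the lifts of $P$ to $E'=E/\gen{(N/M)P}$. A lift determines a subgroup $\mu_M\times C_N$ of $E'$, and also a cyclic subgroup $C\subset E$ of order $MN$ with $MC=\gen P$. Thus there are maps
\[
X_1(MN)\to X(M,N)\to X_0(MN)
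\]
over $\Q$, the second being the quotient by the diamond operators, and $X(M,N)\cong X_1(M,N)$ over $\Q(\mu_M)$. This is the curve $X_1(N)^+_M$ of \cite{YYYY,Gr}.

If $M$ is odd, then $[N,M]$ gives a $k$-point of $X(M,N)$, unless $3\mid M$ and $k=\Q(\omega)$. If $M$ is a power of $2$, then $\mu(k)$ can be replaced by $\pm1$ in \eqref{vanish}, unless $k=\Q(i)$.

We use the formulas of \cite[Propositions 4.2 and 4.3]{YYYY} and their proofs. On $E_{N,t}$ we have $t_N(P,P)^{-1}=f_N$, where
\begin{gather*}
f_5=t,\quad f_7=t(1-t)^4,\quad f_8=t(1-t)^2(1+t)^4,\quad f_9=t(1-t)^4(1-t+t^2)^3,\\
f_{10}=t(1-t)^2(1+t)^8(1+t-t^2)^5,\\
f_{12}=t(1-t)^2(1-t+t^2)^3(1+t^2)^4(1+t)^6 .
\end{gather*}
With $w=(1-t)/(1+t)$, this gives
\begin{equation}\label{w}
f_8\equiv\frac{w^2(1-w^2)}4\bmod k^{\times8},\qquad
f_{12}\equiv\frac{w^2(1-w^2)}{1+3w^2}\bmod k^{\times4}.
\end{equation}
A curve containing $C_2\times C_4$ has a model $y^2=x(x+1)(x+u^2)$ with $P=(u,u+u^2)$ and $Q=(-1,0)$. For it,
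\begin{equation}\label{24}
t_4(P,P)^{-1}=4u(1+u)^2,\quad t_2(Q,P)=1+u,\quad t_2(Q,Q)=1-u^2.
\end{equation}
Curves containing $C_2\times C_8$ have a parameter $u$ with $u(u^4-1)(u^4-6u^2+1)\ne0$. Put $h(u)=(1-u^4)(1+2u-u^2)$. Then, modulo squares,
\begin{equation}\label{28}
\begin{gathered}
t_2(4P,P)=u(1-u^2),\qquad t_2(Q,P)=h(u),\\
t_2(Q,Q)=u^4-6u^2+1=h(u)h(-u).
\end{gathered}
\end{equation}

\subsection{Known results}\label{ss:known}
We rely on the following theorems.
\begin{enumerate}
\item[(K1)] The torsion groups in degrees $2$ and $3$ are the groups $A$ of Theorem \ref{main}. All occur infinitely often, except that $C_{21}$ occurs only for 162b1 over $\Q(\zeta_9)^+$ \cite{Kam,KM,JKS,DEHMZ}.
\item[(K2)] Beyond Mazur's list, only $C_4\times C_4$ occurs over $\Q(i)$, and only $C_3\times C_3$ and $C_3\times C_6$ occur over $\Q(\omega)$ \cite{N1}.
\item[(K3)] No elliptic curve over a quartic field contains $C_2\times C_{20}$, $C_2\times C_{24}$, $C_3\times C_{15}$, $C_3\times C_{18}$ or $C_4\times C_{12}$ \cite{DN}.
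\item[(K4)] No elliptic curve over a sextic field contains $C_2\times C_{28}$, $C_3\times C_{15}$ or $C_3\times C_{18}$. The group $C_2\times C_{24}$ occurs over a single sextic field. Its discriminant is $231852$, so it does not contain $i$. See the recent preprint \cite[Theorems 1.1 and 1.2]{N2}.
\item[(K5)] $J_1(n)(\Q)$ is finite for $n=20,36,50,75,81,98$ \cite[Theorem 3.1]{DEHMZ}.
\item[(K6)] $Y_0(n)(\Q)$ is empty for $n=63,81,98,147,169$ \cite{Ken}.
\item[(K7)] A modular curve of index $I$ has geometric gonality at least $325I/2^{15}$ \cite{Ab,KS}. So $X(9,9)$, with $I=324$, has gonality at least $4$, and $X(7,14)$, with $I=504$, has gonality at least $5$.
\end{enumerate}
The next lemma is the usual reduction argument for Jacobians of rank zero; compare \cite{BN2,DEHMZ}.

\begin{lemma}\label{red}
Let $X=X(M,N)$ with $n=MN$ as in \textup{(K5)}, and let $\ell\nmid n$ be a prime. Let $D,D'$ be divisors, each rational or cuspidal, with the same reduction modulo a prime of $\Q(\zeta_n)$ above $\ell$. Then $D\sim D'$ if $\ell$ is odd, and $2D\sim2D'$ if $\ell=2$.
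\end{lemma}

\begin{proof}
The class of $D-D'$ is torsion by (K5) and the Manin--Drinfeld theorem. At an unramified prime, the torsion in the kernel of reduction is trivial for odd $\ell$ and is killed by $2$ for $\ell=2$.
\end{proof}

\begin{lemma}\label{desc}
Let $(N,p)$ be $(13,13)$, $(14,7)$, $(21,3)$ or $(21,7)$. A point $x\in Y_1(N)(k)$ with rational image in $X_0(N)$ does not lift to $X(p,N)(k)$. In particular, $[21,3]$ and $[21,7]$ fail.
\end{lemma}

\begin{proof}
The conjugates of $x$ are diamond translates of $x$, so $k=\Q(x)$ is Galois. Since $\mu_p\not\subset k$, each fibre of $X(p,N)\to X_1(N)$ has at most one $k$-point. The conjugates of a lift of $x$ are therefore its diamond translates. Its image in $Y_0(pN)$ is then rational, contrary to (K6). The last claim follows from (K1).
\end{proof}

\section{The fields $\Q(i)$ and $\Q(\omega)$}\label{s:cyc}

\begin{lemma}\label{Ci}
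The genus one curve $y^2=1+4ix^4$ has only the points $(0,\pm1)$ over $\Q(i)$.
\end{lemma}

\begin{proof}
Its Jacobian $Y^2=X^3-iX$ is isomorphic to its quotient by $(0,0)$, since $-4=(1+i)^4$. Both maps in the descent by $2$-isogeny take values in the units modulo squares, a group of order $2$. So the rank is zero. The reduction $Y^2=X^3+2X$ over $\F_5$ has two points.
\end{proof}

\begin{proposition}\label{Qi}
Let $k=\Q(i)$. Then $[8,4]$ and $[12,2]$ fail. If $A=C_2\times C_4$, then $B$ is cyclic. If $A$ is $C_2\times C_6$, $C_2\times C_8$ or $C_4\times C_4$, then $|B|$ is odd.
\end{proposition}

\begin{proof}
Put $K=\Q(\zeta_8)$. The curves $y^2=x^3-x$ and $X(2,12):y^2=t^3-t^2+t$ have rank zero over $K$, because their twists by $\pm1,\pm2$ have rank zero over $\Q$. Both have $16$ points over $\F_{17}$.

The curves $X(4,8):y^2=1+4x^4$ and $y^2=u^4-6u^2+1$ are models of the first. Each has $16$ cuspidal $K$-points, and hence no others. The N\'eron fibre of $X(2,12)$ at a prime of $K$ above $3$ has eight points. So $X(2,12)(K)$ consists of the eight cusps with $t=0,1,\pm i,\infty$.

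Thus no elliptic curve over $K$ contains $C_4\times C_8$ or $C_2\times C_{12}$, and $\gen{Q,Q}\neq0$ in \eqref{28}. With Lemma \ref{G}, this proves everything except the claim on $[8,4]$. By \eqref{w}, that condition gives a noncuspidal point on $y^2=1+4\zeta x^4$ with $\zeta^4=1$. For $\zeta=\pm1$ we obtain a point of $X(4,8)(K)$. For $\zeta=\pm i$ we apply Lemma \ref{Ci}.
\end{proof}

We need a model for curves with $E[2]\subset E(k)$ and a rational point $P\neq O$ of odd order; compare \cite{BZ}. Since $P\in2E(k)$, we can write
\begin{equation}\label{model}
E:y^2=(x+a_1^{-2})(x+a_2^{-2})(x+a_3^{-2}),\qquad P=(0,1/p),\quad p=a_1a_2a_3.
\end{equation}
Put $\Sigma=\sum a_j^2$ and $H=4\sum_{j<l}a_j^2a_l^2-\Sigma^2$. Moving the tangent at $P$ to $y=0$ gives
\[
y^2+(\Sigma/p)xy+(2/p)y=x^3+(H/4p^2)x^2.
\]
So $P$ has order $3$ exactly when $H=0$, and order $5$ exactly when $H^3-32\Sigma Hp^2+256p^4=0$. Each of these polynomials has four factors, permuted by sign changes of the $a_j$. After choosing signs, the conditions become
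\begin{align}
\label{ord3} a_1+a_2+a_3&=0&&(\text{order }3),\\
\label{ord5} a_1^3+a_2^3+a_3^3&=(a_1+a_2)(a_2+a_3)(a_3+a_1)&&(\text{order }5).
\end{align}
In the first case, $\gen{P,P}=0$ if and only if $p\in2\mu(k)k^{\times3}$ \cite[Lemma 4.6]{YYYY}.

\begin{proposition}\label{Qw}
Let $k=\Q(\omega)$. Then $[9,3]$ and $[12,3]$ fail. The only curve with $A$ noncyclic and $3\mid|B|$ is $y^2+y=x^3$, and its type is $(C_3\times C_3,C_3)$.
\end{proposition}

\begin{proof}
We first show, by Euler's descent, that \eqref{ord3} and $p\in2\mu(k)k^{\times3}$ force two of the $a_j$ to be equal. Take the $a_j$ coprime in $\Z[\omega]$. Unique factorization and reduction modulo $2$ show that they are $x^3,y^3,-x^3-y^3$, up to order and a common unit. If $xy$ is a unit, then $x^3=y^3$. Otherwise $(x+y,\ \omega x+\omega^2y,\ \omega^2x+\omega y)$ is a solution with smaller $|p|$. By induction two of its entries are equal, and again $x^3=y^3$. This excludes $A=C_2\times C_6$ and, after a $2$-isogeny, $[12,3]$.

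In the remaining cases, Lemma \ref{G} gives a $3$-isogenous curve $E'$ containing $C_3\times C_9$ over $L=\Q(\zeta_9)$. Over $k$, the curve $X(3,9):s^3=t(1-t)$ is the Fermat cubic. It has rank zero over $L$, because $x^3+y^3=\omega^jz^3$ has only trivial solutions in $k$ \cite[Proposition 17.8.1]{IR}. It has $27$ points over $\F_{19}$ and $18$ cusps over $L$, hence at most nine noncuspidal $L$-points. Changes of level structure give a group of $27$ automorphisms over $L$. Each noncuspidal $L$-point therefore has a nontrivial stabilizer, so $j(E')=0$.

Hence $E$ has complex multiplication of discriminant $-3$ or $-27$. Its reduction at $2$ is good or additive, and in neither case does the special fibre over $\F_4$ contain $C_9$. Thus $[9,3]$ fails, and we may assume $E[3]\subset E(k)$. Discriminant $-27$ is then impossible, since three of the $3$-isogenous curves would have discriminant $-243$, of class number $3$. So $E$ is $y^2=x^3+D$ with $D$ a square and $4D$ a cube. This is the curve $y^2+y=x^3$, for which $A=E[3]$.

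The function $y$ has divisor $3(0,0)-3O$, and its values at the other points of $A$ are roots of unity. So $(0,0)\in B$. If $B=A$, then $E[9]\subset E(L)$ by Lemma \ref{G}, which is impossible modulo $19$.
\end{proof}

\section{Covers of odd degree}\label{s:odd}

The curves $X(M,N)$ in this section have no noncuspidal rational points, by Mazur's theorem and \cite[Proposition 5.9]{YYYY}. A noncuspidal $k$-point therefore gives a closed point $D$ of degree $d$.

\subsection{Reduction modulo $3$}

\begin{proposition}\label{p7}
If $d=2$, then $E_{7,t}$ satisfies $[7,7]$ exactly when $t^2-t+1=0$. The condition $[14,7]$ fails for $d=2,3$.
\end{proposition}

\begin{proof}
The curve $X(7,7)$ is the Klein quartic, which has a single quadratic point \cite{Tz}. It lies over $t^2-t+1=0$, where $f_7$ is a root of unity. With (K2), this settles $d=2$.

Let $D$ be a noncuspidal cubic point on $X=X(7,14)$, and put $Y=X_1(14)$. The group $Y(\Q)\cong C_6$ consists of cusps that are totally ramified in $X$. The diamond operators and the involution given by the $2$-isogeny commute, so they act on $Y$ as the translations by $Y(\Q)$. By \eqref{proj}, these translations preserve the image of the injection $X(k)\to Y(k)$. Thus they act on $X(k)$.

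For $f=1,2,3$, the map $X(\F_{3^f})\to Y(\F_{3^f})$ is bijective, and $|Y(\F_{3^f})|=6f$. Frobenius acts trivially on $Y(\F_{3^f})/Y(\F_3)$. So each closed point of degree $f$ is fixed by a translation $\tau$ of order $f$. We apply Lemma \ref{red} and (K7) to the three possible shapes of the reduction $\bar D$.

If $\bar D$ is a sum of rational points, then $D$ is equivalent to a sum of three cusps, contrary to the gonality bound. If $\bar D$ is a quadratic point plus the reduction of a rational cusp $c$, then $D+\tau c\sim\tau D+c$. These divisors must be equal, which is false since $\tau c\ne c$. If $\bar D$ is a cubic point, then $D\sim\tau D$, and so $D=\tau D$. Here $\tau$ is a diamond operator, and we contradict Lemma \ref{desc}.
\end{proof}

\begin{proposition}\label{p10}
If $d=2$, then $E_{10,t}$ satisfies $[10,5]$ exactly when $t=\pm i$. The condition $[10,10]$ fails for $d=2,3$.
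\end{proposition}

\begin{proof}
The curve $X=X(5,10)$ is $s^5=t(1-t)^2/(1+t)^2$, of genus $4$. The map $t\mapsto(1+t)/(1-t)$ lifts to an automorphism $\gamma$ of order $4$. The functions $s$ and $s\circ\gamma$ have degree $3$ and define different pencils. So $X$ is not hyperelliptic, and these are its only pencils of degree $3$.

For $f\le3$, the map $t:X(\F_{3^f})\to\mathbb P^1(\F_{3^f})$ is bijective. The following closed points of the $t$-line lift to points of $X$ of the same degree:
\begin{itemize}
\item $0,\pm1,\infty$, and the roots of $t^2+1$, $t^2-t-1$, $t^2+4t-1$;
\item the $\gamma$-orbit of $t^3-3t^2-t-1=0$, where $s=1$;
\item the $\gamma$-orbit of $t^3+t^2-1=0$, where $1-t=t^5$, $1+t=t^{-2}$ and $s=t^3$.
\end{itemize}
Their reductions are all the $4+3+8$ closed points of degree at most $3$ over $\F_3$. By Lemma \ref{red}, every quadratic or cubic point of $X$ is in this list or is a fibre of $s$ or $s\circ\gamma$. The only noncuspidal quadratic point is $t=\pm i$.

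The condition $[10,10]$ also requires $r=t(1+t-t^2)$ to lie in $\mu(k)k^{\times2}$. This is false for $t=\pm i$. Modulo squares, $\gamma$ interchanges $r$ and $r'=(1-t^2)(1-4t-t^2)$. At $t^3+t^2-1=0$, their norms are $\pm5$ and $\pm55$. On the fibre with $s^5=\nu\in\Q^\times$, both norms are $\pm\nu(\nu^2+11\nu-1)$ modulo squares. The elliptic curves $\pm y^2=\nu(\nu^2+11\nu-1)$, of conductors $20$ and $80$, have no affine rational point with $\nu\ne0$. Hence $\pm r$ is not a square at any cubic point.
\end{proof}

\subsection{Reduction modulo $2$}

\begin{proposition}\label{p9}
The condition $[9,9]$ fails.
\end{proposition}

\begin{proof}
By Proposition \ref{Qw}, it suffices to consider $X=X(9,9)$. We first show that its Jacobian $J$ has no point of order $2$ over $L=\Q(\zeta_9)$.

Over $L$, the curve $X=X(9)$ is a Galois cover of $X(3)$ with group $C_3^3$. It is branched at $a=\infty,3,3\omega,3\omega^2$, where $a$ is the Hesse parameter. Up to an isogeny of $3$-power degree, $J$ is the product of the Jacobians of the cyclic cubic subcovers. Those of genus one have good supersingular reduction at the unramified prime $2$, so they have no point of order $2$.

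After a rotation of $a$, the subcovers of genus two have the form $cy^3=(a^2+3a+9)/(a-3)$. Their Weierstrass points satisfy $cy^3=9\pm6\sqrt3$. A point of order $2$ would give a pair of Weierstrass points conjugate in $L(\sqrt3)$. Then $(9+6\sqrt3)/(9-6\sqrt3)=-(2+\sqrt3)^2$ would be a cube in an abelian number field. This is false, since $2+\sqrt3$ is a fundamental unit of a real quadratic field.

So Lemma \ref{red} gives linear equivalence also for $\ell=2$. By (K7), the reduction of $D$ is not cuspidal. The only noncuspidal closed point of degree at most $3$ on $X_{\F_2}$ is the single cubic point above $t^3+t+1=0$. It is fixed by the diamond operators, and hence so is $D$, by (K7) again. Then $D$ gives a rational point of $Y_0(81)$, contrary to (K6).
\end{proof}

The second half of the next proof is a formal immersion argument in the style of \cite{Kam}. We use logarithms to avoid the $2$-torsion in the kernel of reduction.

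\begin{proposition}\label{p11}
The conditions $[15,5]$ and $[11,11]$ fail.
\end{proposition}

\begin{proof}
No elliptic curve over $\F_2$, $\F_4$ or $\F_8$ has a point of order $11$ or $15$. The same holds for additive and nonsplit multiplicative N\'eron fibres over these fields. So $E$ is a Tate curve at each place above $2$. The point of order $M\in\{5,11\}$ does not lie in $\mu_M$, since $M\nmid2^f-1$ for $f\le3$.

The curve $X(5,15)$ is the cover $s^5=t$ of the elliptic curve $X_1(15)$, where $t$ comes from $X_1(5)$. It has eight ramification points, at which $s$ has orders $1,1,3,3,-1,-1,-3,-3$. By the preceding paragraph and Lemma \ref{red}, we have $2D\sim2C$ with $C$ effective and supported on these points. Hence $L(2C)$ contains a nonconstant $\mu_5$-eigenfunction $g$, of degree at most $6$. If $g$ is invariant, it has degree one on $X_1(15)$, which is impossible. Otherwise its orders at the eight points take each nonzero residue modulo $5$ twice. At least five of these points are zeros, so $\deg g\ge1+1+2+2+3>6$. Thus $[15,5]$ fails.

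For $[11,11]$, we obtain $(E,C)\in Y_0(121)(k)$. After the Fricke involution, all its conjugates lie in the $2$-adic residue disc of $\infty$. Let $q_1,\dots,q_d\ne0$ be their parameters. Suppose that $\sum a_nq^n\,dq/q$ is pulled back from an elliptic quotient of rank zero. The logarithm of a torsion point vanishes, so
\begin{equation}\label{log}
\sum_{n\ge1}\frac{a_n}n(q_1^n+\dots+q_d^n)=0.
\end{equation}
This applies to $F(q)$, $F(q^{11})$ and $F'(q)$, where
\begin{align*}
F&=q-2q^2-q^3+2q^4+q^5+2q^6+\cdots&&(\text{11a}),\\
F'&=q-q^2+2q^3-q^4+q^5-2q^6+\cdots&&(\text{121a}).
\end{align*}
It also applies to their twists 121d and 121c by $-11$. So \eqref{log} holds for the parts of $F$ and $F'$ supported on the quadratic residues, or on the nonresidues, modulo $11$. The nonresidue part of $F$ is divisible by $2$, because $F\equiv\eta(2\tau)\eta(22\tau)\bmod2$. We obtain three integral series satisfying \eqref{log}. Modulo $q^7$, they are
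\begin{equation}\label{three}
q-q^3+2q^4+q^5,\qquad q^2-q^6,\qquad q+2q^3-q^4+q^5.
\end{equation}
Write $\prod(1-q_jT)=1-2^\nu(x_1T+x_2T^2+x_3T^3)$, with $\nu\ge1$ and $x_j\in\Z_2$ not all even. Expanding the logarithm of this polynomial modulo $2^{\nu+1}$ turns \eqref{log} into
\begin{align*}
a_1x_1+a_2x_2+a_3x_3&\equiv0\bmod2&&(\nu\ge2),\\
(a_1+a_2)x_1+(a_2+a_4)x_2+(a_3+a_6)x_3&\equiv0\bmod2&&(\nu=1).
\end{align*}
In both cases the series \eqref{three} give three independent equations, a contradiction.
\end{proof}

\subsection{Level $13$}
The curve $X(13,13)$ has genus $50$. We handle it by taking norms along pencils on $X_1(13)$.

\begin{proposition}\label{p13}
The condition $[13,13]$ fails.
\end{proposition}

\begin{proof}
Let $f$ be a function on $Y=X_1(13)$ representing $t_{13}(P,P)^{-1}$. Suppose that it is a thirteenth power at a noncuspidal point $D$ of degree $2$ or $3$. The curve $Y$ has genus $2$, its hyperelliptic involution is a diamond operator, and $J_1(13)(\Q)\cong\F_{19}$ \cite{MT}. We label a divisor $Z$ by the class of $2Z-(\deg Z)K_Y$. The diamond operators permute the six rational cusps $c_0,\dots,c_5$ cyclically, and we may arrange that $c_j$ has label $8^j$.

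At a rational cusp the universal pair is $(\mathbb G_m/q^{13},q^a)$. By \cite[Proposition 7.7]{YYYY}, we have $f\in q^{a^2}\Q((q))^{\times13}$ there, and the order of $f$ at every other point is divisible by $13$. Choosing $c_0$ suitably, we get $\operatorname{ord}_{c_j}f\equiv\rho^j\bmod13$ with $\rho\in\{4,10\}$.

Sums of two cusps represent all $18$ noncanonical classes of degree $2$. In degree $3$, label $0$ is the pencil defining the quotient by the diamond operators of order $3$, and label $8^j$ has the base point $c_j$. By Lemma \ref{desc}, $D$ has degree $3$ and none of these labels. After a diamond operator, its label is $3$ or $9$. These two pencils contain the divisors
\[
3c_0\sim c_1+2c_2\sim c_3+c_4+c_5,\qquad
2c_0+c_2\sim2c_3+c_4\sim2c_1+c_5 .
\]
In each case, let $g$ have the three displayed divisors as its fibres over $0,1,\infty$. Modulo thirteenth powers, the norm of $f$ to $\Q(g)$ is $\kappa g^a(1-g)^b$ with $\kappa\in\Q^\times$. Here $(a,b)$ is $(1,\rho+\rho^2)$ or $(1+\rho^2,\rho^3+\rho^4)$. In all cases $13\nmid ab(a+b)$.

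On the regular model of $Y$ over $\Z$, the $c_j$ are disjoint sections with formal neighbourhoods $\Z[[q]]$, and in every fibre they meet the same component \cite{KaMa}. So a suitable constant multiple of $g$ has leading coefficient $\pm1$ at all six cusps. As $g=1$ at one of them, this is true of $g$ itself. Expanding the norm at $g=0$ now shows that $\kappa$ is a thirteenth power.

Let $\lambda=g(D)\in\Q\setminus\{0,1\}$. Then $\lambda^a(1-\lambda)^b$ is a thirteenth power. Comparing valuations shows that $\lambda$ and $1-\lambda$ are both thirteenth powers. This contradicts Fermat's Last Theorem for the exponent $13$.
\end{proof}

\section{Twists by $-1$}\label{s:twist}

By Proposition \ref{Qi} and (K2), we may assume $k\ne\Q(i)$ in the propositions of this section. We repeatedly use one fact about a hyperelliptic curve of genus $g$: an effective divisor of degree at most $g$ containing no hyperelliptic fibre is the only effective divisor in its class.

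\subsection{Level $8$}

\begin{lemma}\label{Z}
There is no $z\in k^\times$ such that $z^4+4$ and $z^4-4$ both lie in $\pm k^{\times2}$.
\end{lemma}

\begin{proof}
Replacing $z$ by $2/z$ if necessary, assume $z^4-4=b^2$. This genus one curve has two rational points. Its two rational pencils of degree $2$ are given by $z$ and $b+z^2$.

If $z$ has degree at most $2$, it follows that $Z=z^2/2$ is rational. The kernel of $\Q^\times/\pm\Q^{\times2}\to k^\times/\pm k^{\times2}$ has order at most $2$, and it contains $2Z$, $Z^2+1$ and $Z^2-1$. So one of $Z^4-1$, $2Z(Z^2+1)$, $2Z(Z^2-1)$ lies in $\pm\Q^{\times2}$. By Fermat's classical results this forces $Z\in\{0,\pm1\}$, which is excluded.

Now let $z$ be cubic. A real place shows that $z^4+4=a^2$. Put $X=a/2z$ and $Y=b/2z$. Then
\[
X^4-Y^4=1,\qquad X^2-Y^2=2/z^2.
\]
Every cubic point of the Fermat quartic lies on a rational line through one of its four rational points \cite{Fa}. Changing the signs of $a,b$, we may assume that the line is $X=1+\lambda Y$ or $X-Y=\lambda$.

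In the first case, $Y$ is a root of $((1+\lambda Y)^4-Y^4-1)/Y$. Hence $\Nm(X\pm Y)=-(\lambda\pm1)^4/(\lambda^4-1)$. So $\Nm(2/z^2)$ is a square, which is false.

In the second case, $z^6-\lambda^2z^4-4/\lambda^2=0$. Let $z^3+\alpha z^2+\beta z+\gamma$ be the minimal polynomial of $z$. The sextic must equal $(z^3+\beta z)^2-(\alpha z^2+\gamma)^2$. Comparing coefficients gives $(\alpha^2-\lambda^2)^2=\pm16\alpha/\lambda$. So $\pm\alpha/\lambda=\xi^2$ with $\xi\in\Q^\times$, and $\lambda^2(\xi^4-1)=4\xi$ for a suitable sign of $\xi$. Thus $(\xi^3-\xi)(\xi^2+1)$ is a square. After clearing denominators, these factors have greatest common divisor $1$ or $2$. Therefore $1$ or $2$ is a congruent number, a contradiction.
\end{proof}

\begin{proposition}\label{p8}
The condition $[8,8]$ fails. If $A=C_2\times C_4$, then $B\ne A$. If $A=C_2\times C_8$, then $2P+Q\notin B$.
\end{proposition}

\begin{proof}
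If $B=A=C_2\times C_4$, then \eqref{24} gives $4u=\pm z^4$ and $1+u,\,1-u\in\pm k^{\times2}$. This contradicts Lemma \ref{Z}.

If $A=C_2\times C_8$ and $2P+Q\in B$, then $\gen{4P,P}=\gen{Q,Q}=0$. By \eqref{28}, we can write $(1-u^2)/u=\pm z^2$. Then $z^4+4=(1+u^2)^2/u^2$ and $z^4-4=(u^4-6u^2+1)/u^2$, and Lemma \ref{Z} applies again.

By \eqref{w}, the condition $[8,8]$ gives $w^2+\e w'^2=1$ and $ww'=2s^4$, with $\e=\pm1$. If $\e=1$, then $1\pm4s^4=(w\pm w')^2$. These are nonzero away from the cusps, so Lemma \ref{Z} applies to $z=1/s$. If $\e=-1$, then $(s,y)=(s,w+iw')$ is a $k(i)$-point on the curve of Lemma \ref{Ci}. That lemma and Riemann--Roch leave two cases.

If the point is quadratic over $\Q(i)$, then $s$ or $(y+1)/s^2$ lies in $\Q(i)$. Either way $s^2\in k\cap\Q(i)=\Q$. Now $w^4-w^2=4s^8$. If $w^2$ were irrational, we would have $\Nm(w)^2=-4s^8<0$. So $(2w^2-1)^2=1+(2s^2)^4$ holds in $\Q$, contrary to Fermat's theorem.

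If the point is cubic, then $\pm y=1+\alpha s+\beta s^2$ with $\alpha,\beta\in\Q(i)$. So the polynomial
\[
(\beta^2-4i)s^3+2\alpha\beta s^2+(\alpha^2+2\beta)s+2\alpha
\]
is proportional to the minimal polynomial of $s$ over $\Q$. Hence $\beta\in\Q$, $\alpha\in\Q^\times(\beta^2-4i)$ and $\alpha+2\beta/\alpha\in\Q$. The last condition says that $|\alpha|^2=2\beta$. Thus $\xi(\xi^4+1)$ is a square for $\xi=\beta/2$. By coprimality so is $\xi^4+1$, again contrary to Fermat's theorem.
\end{proof}

\subsection{Level $12$}

\begin{proposition}\label{p12}
The condition $[12,4]$ fails.
\end{proposition}

\begin{proof}
By \eqref{w}, the square $V=w^{-2}$ satisfies
\begin{equation}\label{V}
V^2-(1+\e x^4)V-3\e x^4=0
\end{equation}
for some $x\in k^\times$ and $\e=\pm1$. Here $x^4\ne\e$, since $V=3,-1$ are cusps. Taking the discriminant gives a $k$-point of the genus three curve $H^\e:y^2=x^8+14\e x^4+1$. Let $J^\e$ be its Jacobian. We list all its divisor classes of degree $3$.

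For $\e=-1$, consider the involutions $(x,y)\mapsto(-x,y)$ and $(\pm1/x,y/x^4)$. Their quotients have Jacobians $Y^2=X(X+3)(X+4)$ and $Y^2=X(X^2\pm2X+4)$, whose Mordell--Weil groups are killed by $2$. The quotient by the group of order four that they generate has genus zero. So the three maps $1+\iota$ sum to $2$ on $J^-$, and $J^-(\Q)$ is killed by $4$.

The quartics $x^4\pm4x^2+1$ are irreducible, and $\Q(\sqrt3)$ is the only quadratic field over which both factor. Hence $|J^-(\Q)[2]|=4$ and $|J^-(\Q)|\le16$. The four points with $x=0,\infty$ already give $16$ classes of degree $3$: four contain a fibre and twelve do not. So these are the only rational points, every quadratic point is a fibre, and there is no cubic point.

For $\e=1$, we have $H^+=X_0(48)$ and $|J^+(\Q)|=128$ \cite{BN1}. The eight points with $x=0,\pm1,\infty$ give $96$ classes of degree $3$. Adding one of them to a quadratic point $(\pm i,4)$ or $(\pm i,-4)$ gives $16$ more. There is also the cubic point
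\[
2x^3-3x^2-2x-1=0,\qquad y=7x^4-12x^3+1.
\]
The maps $x\mapsto-x$ and $x\mapsto(1+x)/(1-x)$ generate a group of order $8$, whose elements lift to $H^+$ over $\Q$. With the sign of $y$, they produce $16$ distinct cubic points, which fill the remaining classes.

This cubic field has a prime of norm $13$ at which $x\equiv9$. At that prime, all $16$ points have $x^4\equiv3$ or $9$, and \eqref{V} gives $V\equiv2$ or $5$. Neither is a square modulo $13$.

For either sign, it follows that $x\in\Q$ and that $V$ is quadratic. But then $\Nm(V)=-3\e x^4$ is not a square, a contradiction.
\end{proof}

\subsection{Levels $14$ and $18$}

\begin{proposition}\label{p14}
The condition $[18,2]$ fails. The condition $[14,2]$ fails if $d=2$.
\end{proposition}

\begin{proof}
Let $N=9$ or $7$ respectively, and write $E:y^2=x(x^2+ax+b)$ with $NP=(0,0)$. Then $b\in\pm k^{\times2}$. The quotient by $(0,0)$ is a curve $E_{N,t}$ whose discriminant is $b$ modulo squares. By (K1) it does not contain $C_2\times C_{2N}$, so $-b$ is a square. Modulo squares, the discriminant of $E_{N,t}$ is
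\begin{align*}
\delta_7&=t(1-t)(1-8t+5t^2+t^3),\\
\delta_9&=t(1-t)(1-t+t^2)(1-6t+3t^2+t^3).
\end{align*}
Let $H^\pm$ be the curve $y^2=\pm\delta_N$, with Jacobian $J^\pm$. Its genus is $2$ for $N=7$ and $3$ for $N=9$. We have a noncuspidal $k$-point on $H^-$. We claim that $J^-(\Q)$ is killed by $2$.

Let $\sigma$ be a diamond operator of order $3$, and let $\mathcal A^\pm$ be the surface $(1-\sigma)J^\pm$. For $N=7$ we have $J^-=\mathcal A^-$. For $N=9$, there is an isogeny of $3$-power degree from $J^-$ to the product of $\mathcal A^-$ and the rank zero curve $y^2=x^3+27$.

The curve $H^+$ is modular, and $\tau\mapsto\tau+1$ is its hyperelliptic involution. So the differentials on $\mathcal A^+$ are spanned by two complex conjugate eigenforms $F=\sum_{n\text{ odd}}a_nq^{n/2}$. They satisfy $F(\tau+\frac12)=i(F\otimes\chi_{-4})(\tau)$. If $L(F\otimes\chi_{-4},1)$ vanished, then $\int_{1/2}^\infty$ would vanish on both forms. The divisor $(1-\sigma)([\infty]-[\frac12])$ would then be principal. But it consists of four distinct Weierstrass points with coefficients $\pm1$, so it is not principal. By Kato's theorem \cite[Corollary 14.3]{Kato}, $\mathcal A^-(\Q)$ is finite.

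For $N=7$ we have $|J^-(\F_3)|=4$. For $N=9$, the surface has $48$ and $52$ points over $\F_5$ and $\F_7$, and the elliptic curve has $6$ and $4$. So $|J^-(\Q)|$ is at most $4$ for $N=7$ and at most $8$ for $N=9$. The factorization of $\delta_N$ supplies that many $2$-torsion points, which proves the claim.

Our point is therefore linearly equivalent to its hyperelliptic conjugate. Its degree is at most the genus, and it is not a Weierstrass point, since those are cusps. Hence it is a fibre, so $t\in\Q$ and $d=2$. Now $E_{N,t}/\Q$ has a point of order $2$ over a quadratic field, and so also over $\Q$. This contradicts Mazur's theorem.
\end{proof}

\subsection{Level $16$}

\begin{proposition}\label{p16}
The condition $[16,2]$ fails. If $A=C_2\times C_8$, then $Q\notin B$.
\end{proposition}

\begin{proof}
Suppose $Q\in B$. Then $h(u)$ and $h(-u)$ lie in $\pm k^{\times2}$, by \eqref{28}. If both were squares, the group $G=C_2\times C_{16}$ of Lemma \ref{G} would be rational over $k$, contrary to (K1). Replacing $u$ by $-u$ if necessary, we get:
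\begin{enumerate}
\item[(a)] $-h(u)$ is a square, and so is one of $\pm h(-u)$.
\end{enumerate}
Suppose instead that $[16,2]$ holds. Let $\phi:E\to E/\gen{8P}$, put $P'=\phi P$, and let $Q'$ generate $\ker\hat\phi$. These points generate $C_2\times C_8$. We have $t_2(Q',P')=1$, and $\gen{4P',P'}=0$ by \eqref{proj}. By (K1), $P'$ is not divisible by $2$, so $t_2(4P',P')=-1$. Applying \eqref{28} to $P'$ and $Q'+4P'$, we get:
\begin{enumerate}
\item[(b)] $-h(u)$ and $u^3-u$ are squares.
\end{enumerate}

If $u\in\Q$, the two numbers in (a) or (b) are independent in $\Q^\times/\pm\Q^{\times2}$, by \cite[Proposition 5.15]{YYYY}. They cannot both become trivial over $k$. So $u\notin\Q$.

The Jacobian of the genus two curve $y^2=h(u)$ has rank zero over $\Q(i)$, since this curve is $X_1(16)$ \cite{N1}. The Jacobian of $y^2=-h(u)$ has four points over $\F_3$, so its Mordell--Weil group consists of its four rational $2$-torsion points. Hence $u$ is cubic. After the symmetry $u\mapsto-1/u$ of (a) and (b), our point lies in a fibre of $y/((1+u)(1+2u-u^2))$, say over $\lambda\in\Q^\times$. The minimal polynomial of $u$ is then
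\[
m(u)=u^3-u^2+cu-1,\qquad c=\frac{1-3\lambda^2}{1+\lambda^2}\in(-3,1).
\]
Without using the symmetry, the other possible form is $u^3+cu^2+u+1$.

Consider (a). The minimal polynomial of $-u$ has neither form, so $-h(-u)$ is not a square. Thus we have a cubic point on $y^2=-(u^4-6u^2+1)$, whose rational points are $(\pm1,\pm2)$. Riemann--Roch gives an identity
\[
q(u)^2+u^4-6u^2+1=\kappa(u\pm1)m(u),\qquad q\in\Q[u],\ \kappa\in\Q^\times.
\]
At $\theta=1+\sqrt2$, it reads $q(\theta)^2=\kappa(3+c)\theta(\theta\pm1)$. The right side has odd valuation at $\sqrt2$, a contradiction.

Consider (b). Since $\Nm(u)=1$, the descent map shows that the trace of our point on $y^2=u^3-u$ is $O$ or $(1,0)$. In the first case, $m=u^3-u-(\alpha u+\beta)^2$, and so $c\in\{1,-3\}$. In the second case, $\alpha^2m=(u-1)(\alpha u+\beta)^2-u(u+1)$. Evaluating at $0$ and $-1$ gives $c\in\{-3,5\}$. Both contradict $-3<c<1$.
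\end{proof}

\section{Curves with rational $2$-torsion and a point of odd order}\label{s:full}

In this section we study the condition
\begin{equation}\tag{$*$}
E[2]\subset E(k),\ \text{and some point of order $2$ is orthogonal to }E[2].
\end{equation}
In the model \eqref{model}, write $j\to l$, and call this an \emph{arrow}, if $a_j^2-a_l^2$ is a square. The Tate pairing of two distinct points of order $2$ is the difference of their $x$-coordinates. So for $k\ne\Q(i)$, condition $(*)$ says that two of the three pairs of indices carry an arrow.

Given $1\to2$, we normalize $(a_1,a_2,a_3)=(1+w^2,1-w^2,2c)$. The choice of $w$ is that of a point of order $4$ on a $2$-isogenous curve. In this way \eqref{ord3}, with $p/2$ a cube, and \eqref{ord5} give the smooth plane quartics
\[
X(3,12):\ s^3=1-w^4,\qquad X_1(20):\ w^4=c(1+c-c^2).
\]
Each has one point $\infty$ at infinity, and $4\infty$ is canonical. On such a curve, a cubic point that moves in a pencil lies on a rational line through a rational point.

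\subsection{Order three}

\begin{lemma}\label{X312}
Every quadratic point of $X(3,12)$ is a cusp. Up to $w\mapsto-w$, every cubic point satisfies one of the following, with $\lambda\in\Q$:
\[
w^3+5w^2-w+3=0,\qquad w=\lambda,\qquad s=1+\lambda w,\qquad s=\lambda(1-w).
\]
\end{lemma}

\begin{proof}
The rational points are $\infty$ and $(w,s)=(0,1),(\pm1,0)$. The Jacobian $J$ has rank zero by (K5). The curve has $6,20,126$ points over $\F_5,\F_{25},\F_{125}$, so $|J(\F_5)|=108$. The ramification points of $w$ generate a group $C_3^3\subset J(\Q(i))$, which is not contained in $J(\Q)$. Reduction at a prime of $\Q(i)$ above $5$ now shows that $|J(\Q)|$ divides $36$. Hence $J(\Q)=C_4\times C_3\times C_3$, with basis $(0,1)-\infty$, $(1,0)-\infty$, $(-1,0)-\infty$.

The curves $s=0$, $w=0$, $s=1\pm w$, $s=1-w^2$ and $s=-2$ cut out six quadratic cusps. Their classes are
\[
(0,2,2),\ (3,0,0),\ (3,0,2),\ (3,2,0),\ (2,2,2),\ (2,1,1).
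\]
With the rational points, they give effective divisors of degree $3$ in every class except $(1,1,2)$ and $(1,2,1)$. Those two classes contain the residual intersections with $s=-(1\pm w)^2/2$. They are the first cubic point in the statement and its image under $w\mapsto-w$.

Any other cubic point moves in a pencil, so it lies on one of the stated lines. If $D$ were another quadratic point, then $D+R$ would move for each rational point $R$. The line through $D$ would contain all four rational points, which are not collinear.
\end{proof}

\begin{proposition}\label{p6}
The condition $[12,3]$ fails if $d=2$. No curve over $k$ satisfies both $(*)$ and $[3,3]$.
\end{proposition}

\begin{proof}
For $d=2$, use Lemma \ref{X312} and Propositions \ref{Qi} and \ref{Qw}. Let $d=3$ and $1\to2$. A second arrow requires one of $r_\pm(w)=(w^2\mp1)(w^2\pm3)$ to lie in $\pm k^{\times2}$. We go through the cases of Lemma \ref{X312}.

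In the first case, the norms of $r_+$ and $r_-$ are $\pm64\cdot192$ and $\pm8\cdot312$. Neither lies in $\pm\Q^{\times2}$.

In the third case, $w^3+\lambda^3w^2+3\lambda^2w+3\lambda=0$, and so
\[
\Nm(w^2\mp1)=(\lambda^2\mp1)^3,\qquad \Nm(w^2\pm3)=9(\lambda^2\mp1)^2(\lambda^2\pm3).
\]
In both the second and third cases we therefore get $r_+(\lambda)$ or $r_-(\lambda)$ in $\pm\Q^{\times2}$, with $\lambda\neq0,\pm1$. The curve over $\Q$ with parameter $w=\lambda$ then has torsion $C_2\times C_6$ and satisfies $(*)$. This contradicts \cite[Theorem 1.1]{YYYY}.

So both arrows belong to the fourth case. For $1\to2$ we have $(1+w)(1+w^2)=\nu(1-w)^2$ with $\nu=\lambda^3$. The norms $n_j=\Nm(a_j)$ are $(4\nu^2,16\nu,-8)$. Thus $n_1/n_2$, $n_2/n_3$ and $n_3/n_1$ all lie in $2\Q^{\times3}$. It follows that the two arrows have the same cyclic orientation, and we may take them to be $1\to2$ and $2\to3$. If $\nu'$ is the parameter of the second, then
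\[
n_2/n_3=-2\nu=\nu'/4,\qquad n_3/n_1=-2/\nu^2=-2\nu'.
\]
Hence $\nu=-1/2$, which is not a cube.
\end{proof}

\subsection{Order five}

\begin{proposition}\label{p20}
No curve over $k$ with a rational point of order $5$ satisfies $(*)$.
\end{proposition}

\begin{proof}
By (K1), we have $A=C_2\times C_{10}$. For $d=2$, Lemma \ref{G} gives $G=C_2\times C_{20}$, contrary to (K3). Let $d=3$.

The curve $X_1(20)$ has the rational points $\infty$ and $(c,w)=(0,0),(\pm1,\pm1)$. It has the automorphism $\gamma(c,w)=(-1/c,w/c)$ of order $4$. Over $\F_3,\F_9,\F_{27}$ it has $6,12,18$ points. Its three quadratic points over $\F_3$ lift to the points on $w=0$ and $c=\pm1$. Its four cubic points over $\F_3$ lift to the $\gamma$-orbit of the cubic point on $w=2-c$, a line through $(1,1)$. By Lemma \ref{red}, every cubic point $D$ over $\Q$ therefore satisfies $D\sim4\infty-R$ for a rational point $R$.

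Let $\pi$ be the map to the plane cubic \eqref{ord5}. Let $F_j$ and $G_j$ be the points of this cubic at which $a_j=0$ and the other two coordinates are opposite and equal, respectively. The $F_j$ are collinear flexes, and $G_j-F_j$ has order $2$. For an arrow $1\to2$, the class
\[
\pi_*D-3F_3\sim F_3-\pi(R)
\]
has order $1,2,3,6$ according as $c(R)=\infty,0,-1,1$. In the last case, its $3$-part is $F_3-F_2$. This class depends only on $(a_1:a_2:a_3)$. So our two arrows have the same value of $c(R)$, and they have the same cyclic orientation if $c(R)=1$.

The Tate parameter of $(E,P)$ is $-(1+c)^2/(c(1-c)^2)$, and replacing $P$ by $2P$ changes $c$ to $-1/c$. We may therefore assume $c(R)\in\{\infty,1\}$. If $c(R)=\infty$, then $w$ is rational for both arrows. So $(a_1:a_2:a_3)$ is rational, contrary to Mazur's theorem.

If $c(R)=1$, take the arrows to be $1\to2$ and $2\to3$. Put
\[
n_1=\Nm(a_2+a_3),\qquad n_2=\Nm(a_3+a_1),\qquad n_3=\Nm(a_1+a_2).
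\]
For the first arrow, $\pm w=1+\lambda z$ with $z=c-1$ and $\lambda\in\Q\setminus\{0,1\}$. So $z$ is a root of $\lambda^4z^3+(4\lambda^3+1)z^2+(6\lambda^2+2)z+4\lambda$. With $y=1-1/\lambda\ne0$, we find
\[
(n_1,n_2,n_3)=(4(1+y^2)^3,\ 16y^3,\ 8).
\]
Hence $|n_2/n_1|\le\frac12$ and $n_1/n_3>\frac12$. The second inequality, applied to the arrow $2\to3$, gives $n_2/n_1>\frac12$. This is a contradiction.
\end{proof}

\section{End of the proof}\label{s:end}

\subsection{Proof of non-existence}
By (K1), it remains to exclude, for each $A$, the minimal subgroups missing from the table.

\emph{Cyclic case.} Let $A=C_N$, and suppose that $B$ contains the subgroup of order $M$. Then $[N,M]$ holds. Lemma \ref{desc} and \S\S\ref{s:odd}--\ref{s:full} exclude
\begin{gather*}
[8,8],\ [9,9],\ [10,10],\ [11,11],\ [12,4],\ [13,13],\\
[14,7],\ [15,5],\ [16,2],\ [18,2],\ [21,3],\ [21,7],
\end{gather*}
and also $[12,3]$ and $[14,2]$ for $d=2$. Five cases remain.

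The conditions $[15,3]$ and $[18,3]$ give $G=C_3\times C_{15}$ and $C_3\times C_{18}$ over $k(\omega)$, contrary to (K2)--(K4). The condition $[20,5]$ implies $[10,10]$ for the point $2P$. Finally, suppose that $[12,6]$ or $[20,2]$ holds. Let $R\in A$ have order $4$, and let $\phi:E\to E'=E/\gen{2R}$. The group $E'[2]$ is generated by $\phi R$ and $\ker\hat\phi$. By \eqref{proj}, $\phi R$ is orthogonal to both. So $E'$ satisfies $(*)$, contrary to Proposition \ref{p6} or \ref{p20}.

\emph{Non-cyclic case.} The groups $C_3\times C_3$, $C_3\times C_6$ and $C_4\times C_4$ were treated in \S\ref{s:cyc}. Let $A=C_2\times C_N$. If $d=3$, then $B$ is cyclic by Corollary \ref{real}. For $\psi:E\to E/\gen Q$, the point $\psi P$ has order $N$ and
\begin{equation}\label{psi}
\gen{\psi P,r\psi P}=\gen{P,2rP}.
\end{equation}
The remaining exclusions are as follows.
\[\extrarowheight2pt
\begin{array}{cll}\hline\hline
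N&\text{contained in }B&\text{excluded by}\\ \hline
4&A&\text{Proposition \ref{p8}}\\
6&C_6&\text{Proposition \ref{p6}}\\
6&A[2]\ (d=2)&G=C_4\times C_{12}\text{ and (K3)}\\
8&Q\text{ or }2P+Q&\text{Propositions \ref{p16} and \ref{p8}}\\
8,\,10&2P&\text{\eqref{psi}, which gives }[N,N]\\
10&C_2&\text{Proposition \ref{p20}}\\
12&6P&\text{\eqref{psi}, which gives }[12,4]\\
12&C_3&\text{Proposition \ref{p6}, as $6P$ is orthogonal to }E[2]\\
12,\,14&Q&G=C_2\times C_{2N}\text{ and (K2)--(K4)}\\
14&C_7&\text{Proposition \ref{p7}}\\ \hline\hline
\end{array}
\]

\subsection{Proof of existence}
The assertions on starred types follow from (K1), (K2) and Propositions \ref{Qw}, \ref{p7} and \ref{p10}. If $B=0$ is the only unstarred entry for $A$, then it occurs infinitely often by (K1).

Fix $n$ divisible by the orders of all torsion groups and all groups $\mu(k)$ in degree at most $3$. By Lemma \ref{image}, a curve over $\Q$ keeps its type over any field of degree $d$ linearly disjoint from $\Q(E[n^2])$. This accounts for the types in \cite[Theorem 1.1]{YYYY}.

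For each other type, we give a geometrically integral curve $X/\Q$ with a function $g$ of degree $d$, and a non-isotrivial elliptic curve of that type over $\Q(X)$. By Hilbert's irreducibility theorem, infinitely many fibres of $g$ are points of degree $d$ at which the Galois image modulo $n^2$ is the generic one. Lemma \ref{image} then shows that the generic type occurs infinitely often. In particular, it must appear in the table.

\emph{Cyclic case.} Take $X=X(M,N)$. Its geometric monodromy group $\Gamma_1(N)\cap\Gamma_0(MN)$ fixes only the multiples of $P$, so the generic torsion group is $C_N$. For
\[
(N,M)=(6,6),\ (8,4),\ (9,3),\ (10,2),\ (12,2),
\]
the curve has genus one and a rational cusp. So it has functions of degrees $2$ and $3$. For $(N,M)=(7,7),(12,3)$, it is a plane quartic with a rational point, and so has a function of degree $3$. The same conclusion holds for $(10,5)$, using $s$, and for $(14,2)$, by \cite{JKS}. In all these cases $C_M$ is maximal among the subgroups in the table, so it is the generic intrinsic subgroup. For $(N,M)=(14,1)$, the curve is elliptic, and the generic intrinsic subgroup is trivial because $X(2,14)\to X_1(14)$ is ramified.

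\emph{Non-cyclic case.} We use the following families.
\[\extrarowheight2pt
\begin{array}{clll}\hline\hline
N&B&E&X\\ \hline
2&A&y^2=x(x-a^2)(x+b^2)&a^2+b^2+1=0\\
4&A[2]&\eqref{24},\ u=v^2&1+v^2=-a^2,\ 1-v^2=b^2\\
4&\gen P&\eqref{24},\ u=-4v^4&a^2=1-4v^4\\
6&C_2&\eqref{model},\ (a_j)=(1+w^2,1-w^2,-2)&a^2=(w^2+1)(w^2-3)\\
6&C_3&\eqref{model},\ (a_j)=(1+v,1-v,-2)&s^3=1-v^2\\
8&\gen{4P}&\eqref{28}&a^2=u(1-u^2)\\ \hline\hline
\end{array}
\]
The first curve is a conic. The second has genus one and the rational divisor $v=0,\ b=1$ of degree $2$. So both have functions of degree $2$. The other four are elliptic curves, and have functions of degrees $2$ and $3$.

In each row, the formulas for the Tate pairing show that $B$ is orthogonal to $A=C_2\times C_N$. In the first four rows, no element of $A\setminus2A$ is divisible by $2$ over $\Q(X)$. Indeed, its image under the $2$-descent map has a coordinate equal to $-1$, $1+4v^4$ or $(w^2-1)(w^2+3)$, and these are not squares in the respective function fields. With this, the non-existence part rules out any larger torsion group in all six rows. Each $B$ is maximal in the table, so the generic type is $(A,B)$. This proves Theorem \ref{main}. \qed

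\section{Number fields of arbitrary degree}\label{s:all}

\begin{proof}[Proof of Theorem \ref{all}]
We may assume that $A=C_m\times C_N$ with $m\mid N$ and $N>1$. Put $R=\prod_{p\mid N}\Z_p$ and $T=Re_1\oplus Re_2$. Write $A=L/T$ and $B=L_B/T$, where $L=R\,e_1/N\oplus R\,e_2/m$. The dual lattice of $L_B$ for the determinant pairing is $|B|L_B$. Let $\Gamma_B\subset\SL(T)$ be the group of all $\sigma$ with $(\sigma-1)L\subset|B|L_B$.

The group $\Gamma_B$ is the pointwise stabilizer of $G=L/|B|L_B$ in $\SL(L_B)$, where it has index $|G|\exp(G)\prod_{p\mid N}(1-p^{-2})$. The groups $\SL(L_B)$ all have the same Haar measure. Hence $\Gamma_{B'}\subsetneq\Gamma_B$ whenever $B'\supsetneq B$.

Let $\gamma=\left(\begin{smallmatrix}1&m\\-N&1\end{smallmatrix}\right)$. Since $(\gamma-1)L=T$, its group of fixed torsion points is $A$. It normalizes $\Gamma_B$, it is unipotent modulo every $p\mid N$, and its determinant is $1+mN$. So $H=\Gamma_B\overline{\gen\gamma}$ is open in $\GL_2(R)$, its group of fixed points is $A$, and $H/\Gamma_B\cong R$.

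Let $W$ be the group of roots of unity of order dividing a power of $N$, with $H$ acting through the determinant. Then $H^1(H/\Gamma_B,W)=W/mNW=0$. So for $x,y\in L$, the cocycle $\sigma\mapsto\det(x,\sigma y-y)$ with values in $W$ is a coboundary exactly when it vanishes on $\Gamma_B$. The kernel $B'$ of the resulting pairing on $A$ therefore satisfies $B'\supset B$ and $\Gamma_B\subset\Gamma_{B'}$. Hence $B'=B$.

By Merel's theorem \cite{Me}, we can choose $n$ divisible by the level of $H$ and by the orders of all torsion groups and groups $\mu(k)$ in degree $[\GL_2(R):H]$. By Hilbert's irreducibility theorem, there are curves $E/\Q$ with infinitely many $j$-invariants whose representation modulo $n^2$ is surjective. For such a curve, let $k$ be the fixed field of the inverse image of $H$. By the proof of Lemma \ref{image}, the type of $E/k$ is $(A,B)$.
\end{proof}

\end{document}
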